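\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}

\title{A short proof of exponential instability\\ for elliptic inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the abstract instability theorem of M.~Di~Cristo and
L.~Rondi (arXiv:math/0303126). It consists of rounding the matrix of the
forward map and applying the pigeonhole principle, and it needs no net,
auxiliary norm or tail estimate. It yields the best exponent that the
hypotheses allow. For inclusions and cavities we show that counting can be
avoided altogether: a symmetric defect and a rotated copy of it form an
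explicit example, with a better exponent, in every dimension.
\end{abstract}

\section{Introduction}

In an elliptic inverse problem one tries to recover a coefficient, or a defect
inside a body, from measurements taken at the boundary. Under a priori
smoothness bounds the unknown typically depends on the data with a logarithmic
modulus of continuity, see for instance \cite{Ale88}. To show that such a
modulus cannot be avoided, one needs two admissible unknowns at distance
$\varepsilon$ whose data differ by at most $\exp(-\varepsilon^{-\alpha})$, for
some $\alpha>0$.

Explicit examples in the plane, based on oscillating boundaries, were given in
\cite{Ale97} and \cite{AR}. N.~Mandache \cite{Man} treated the inverse
conductivity problem by a counting argument, which rests on ideas of
A.~N.~Kolmogorov and V.~M.~Tikhomirov \cite{KT}: if there are more well
separated unknowns than distinguishable data, then two unknowns have almost the
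same data. M.~Di~Cristo and L.~Rondi turned this argument into an abstract
theorem, \cite[Theorem~3.1]{DR}, and applied it to inclusions, cracks,
cavities, material losses and scattering obstacles.

The work in that theorem lies in bounding the number of distinguishable data.
In \cite[Lemma~3.2]{DR} this is done by constructing a net. One introduces a
weighted norm on operators and compares it with the operator norm, chooses a
truncation level and a mesh size, approximates each operator by one from a
finite family, and moves the approximants back into the range of the forward
map. H.~Koch, A.~R\"uland and M.~Salo \cite{KRS} developed a much more general
theory, based on entropy numbers of embeddings between spaces of functions and
operators. The most direct argument we know is the recent covering estimate of
L.~Sarieddine and R.~Jimenez for conductivities, \cite[Section~3.1]{SJ}. It
projects onto a finite block of the matrix, estimates the tail, and covers the
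projected set by means of a maximal separated family and a comparison of
volumes.

Our proof has a single parameter $t$. We multiply the whole infinite matrix of
the data by $\rme^t$ and round its entries towards zero. Small entries
disappear by themselves, so few integer matrices can occur, and two unknowns
must share one. The difference $g$ of their data is then entrywise of order
$\rme^{-t}$, and its entries have a bounded sum. The inequality
\begin{equation}\label{interp}
\sum|g_{k,l}|^2\leq\Big(\sup|g_{k,l}|\Big)\sum|g_{k,l}|
\end{equation}
concludes the proof. This inequality is what replaces the weighted norm and the
splitting into a finite block and a tail. It loses a square root, which is
harmless for an exponentially small quantity. Since no operator is
approximated, no net has to be built.

The pigeonhole strategy, and the idea of placing matrix entries on a grid, come
from \cite{KT,Man,DR}. Our contribution to the abstract theorem is the shorter
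route. The exponent we reach is slightly better than the one stated in
\cite{DR}, but it could also be extracted from Lemma~3.2 there, and its
analogue appears in \cite{Man,KRS}.

We add two complements, neither of which is used in the proof of the theorem.
The first shows that the exponent is optimal. The second treats inclusions and
cavities by an explicit example. It is related to the planar examples mentioned
above, and to an explicit example in \cite{Man}, where a complex potential with
a single angular frequency leaves the low order matrix entries unchanged. We
have not found in the literature the device used here, namely the comparison of
a symmetric defect with a rotated copy of itself. For the other problems in
\cite{DR}, the hypotheses of the abstract theorem are verified there, and we do
not revisit that verification.

The paper is organized as follows. The results are stated in
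Section~\ref{ressec}. In Section~\ref{abstractsec} we prove the abstract
theorem and its optimality. In Section~\ref{compsec} we compare an arbitrary
defect with a concentric ball, and in Section~\ref{examsec} we construct the
explicit example.

\section{Statement of the instability results}\label{ressec}

\subsection{The abstract setting}

Let $(X,d)$ be a metric space, let $x_0\in X$, and put
$X_\varepsilon=\{x\in X:\ d(x,x_0)\leq\varepsilon\}$. A subset of $X$ is
\emph{$\varepsilon$-discrete} if its distinct points are at distance at least
$\varepsilon$. Let $H$ be a real separable Hilbert space, $H'$ its dual and
$\langle\cdot,\cdot\rangle$ the duality pairing. We consider a map
$F:X\to\mathcal{L}(H,H')$ and an operator $F_0\in\mathcal{L}(H,H')$. The
operator norm is denoted by $\|\cdot\|$.

\begin{teo}\label{main}
Suppose that, for some positive constants $\varepsilon_0$, $C_1$, $C_2$,
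$\alpha_1$, $\alpha_2$ and $p$, the following hold.
\begin{enumerate}[\upshape i)]
\item For $0<\varepsilon<\varepsilon_0$, the set $X_\varepsilon$ contains an
$\varepsilon$-discrete set $Z_\varepsilon$ with
$\#Z_\varepsilon\geq\exp(C_1\varepsilon^{-\alpha_1})$.
\item There are an orthonormal basis $\{v_k\}_{k\geq1}$ of $H$ and numbers
$\gamma_k\in[0,\infty)$ such that, for all positive integers $n$, $k$, $l$ and
all $x\in X$,
\begin{gather}
\#\{k:\ \gamma_k\leq n\}\leq C_2(1+n)^p,\label{growth}\\
|\langle(F(x)-F_0)v_k,v_l\rangle|\leq
C_2\exp(-\alpha_2\max\{\gamma_k,\gamma_l\}).\label{decay}
\end{gather}
\end{enumerate}
Then there are $c>0$ and $\varepsilon_1>0$, depending only on these six
constants, such that for $0<\varepsilon<\varepsilon_1$ there exist
$x_1,x_2\in X_\varepsilon$ with $d(x_1,x_2)\geq\varepsilon$ and
\begin{equation}\label{concl}
\|F(x_1)-F(x_2)\|\leq\exp\big(-c\,\varepsilon^{-\alpha_1/(2p+1)}\big).
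\end{equation}
\end{teo}

The hypotheses are those of \cite[Theorem~3.1]{DR}, where $\gamma_k$ is written
as the value $\gamma(v_k)$ of a function on $H\setminus\{0\}$. The bound stated
there is $2\exp(-\varepsilon^{-\alpha_1/(2p+2)})$. It follows from
\eqref{concl} on decreasing $\varepsilon_1$, and so does the refinement in
\cite[Remark~3.3]{DR}. The exponent cannot be improved further.

\begin{prop}\label{sharp}
For any $p>0$ and $\alpha_1>0$ there is an example satisfying
\textup{i)} and \textup{ii)} in which $d(x,y)\geq\varepsilon>0$ implies
$$\|F(x)-F(y)\|\geq\exp\big(-2(2/\varepsilon)^{\alpha_1/(2p+1)}\big).$$
\end{prop}

\subsection{Inverse inclusion and cavity problems}

Let $\Omega$ be the open unit ball of $\mathbb{R}^N$, $N\geq2$, and let $B_r$
be the closed ball with centre $0$ and radius $r$. Fix an integer $m\geq1$ and
a constant $\beta>0$. Let $\mathcal{D}$ be the family of the sets
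$$D_h=\{s\omega:\ \omega\in S^{N-1},\ 0\leq s\leq 1/2+h(\omega)\},$$
where $0\leq h\leq1/4$ and $\|h\|_{C^m(S^{N-1})}\leq\beta$. We give
$\mathcal{D}$ the Hausdorff distance $d$.

A defect $D$ has a conductivity $a\in[0,\infty]$, while the background has
conductivity $1$. For an \emph{inclusion}, $0<a<\infty$, the energy of
$u\in H^1(\Omega)$ is
$$E_D(u)=\int_\Omega(1+(a-1)\chi_D)|\nabla u|^2.$$
For a \emph{cavity} the energy is
$E_D(u)=\int_{\Omega\setminus D}|\nabla u|^2$. If the cavity is insulating,
$a=0$, every $u\in H^1(\Omega\setminus D)$ is admissible. If it is conducting,
$a=\infty$, we admit the functions $u\in H^1(\Omega)$ that are constant on $D$.

In each case the \emph{Dirichlet-to-Neumann map} is the symmetric operator
$\Lambda(D):H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ given by
Dirichlet's principle,
\begin{equation}\label{dirichlet}
\langle\Lambda(D)\psi,\psi\rangle=
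\min\{E_D(u):\ u\text{ admissible},\ u|_{\partial\Omega}=\psi\}.
\end{equation}
The \emph{Neumann-to-Dirichlet map} $\mathcal{N}(D)$ is its inverse on the
subspaces of elements with zero mean.

\begin{prop}\label{incl}
There are $c>0$ and $\varepsilon_1>0$, depending only on $N$, $m$ and $\beta$,
such that for $0<\varepsilon<\varepsilon_1$ there exist
$D_1,D_2\in\mathcal{D}$ with
$$d(D_1,B_{1/2})\leq\varepsilon,\qquad d(D_2,B_{1/2})\leq\varepsilon,\qquad
d(D_1,D_2)\geq\varepsilon,$$
and, for every $a\in[0,\infty]$,
$$\|\Lambda(D_1)-\Lambda(D_2)\|+\|\mathcal{N}(D_1)-\mathcal{N}(D_2)\|
\leq\exp(-c\,\varepsilon^{-1/m}).$$
\end{prop}

The corresponding results in \cite{DR}, Proposition~2.3 and Subsection~2.3,
have the exponent $(N-1)/(2mN)$ in place of $1/m$.

\section{The abstract theorem}\label{abstractsec}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $b_{k,l}(x)=\langle(F(x)-F_0)v_k,v_l\rangle$, and let $r_{k,l}$ be the
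right-hand side of \eqref{decay}. Grouping the pairs $(k,l)$ with
$n-1\leq\max\{\gamma_k,\gamma_l\}<n$ and using \eqref{growth}, we have
$$\sum_{k,l}r_{k,l}\leq
S:=C_2^3\sum_{n\geq1}(1+n)^{2p}\rme^{-\alpha_2(n-1)}<\infty.$$

For $t\geq1$, let $L(x)$ be the integer matrix obtained by rounding each
$\rme^tb_{k,l}(x)$ towards zero. Its entries have modulus at most $C_2\rme^t$.
By \eqref{decay}, the $(k,l)$ entry is zero unless both $\gamma_k$ and
$\gamma_l$ are at most $n=\lceil(t+|\log C_2|)/\alpha_2\rceil$. So, by
\eqref{growth}, the number of values of $L$ is at most
$$(1+2C_2\rme^t)^{C_2^2(1+n)^{2p}}\leq\exp(Kt^{2p+1}),$$
where $K>0$ depends only on $C_2$, $\alpha_2$ and $p$.

Choose $t$ so that $2Kt^{2p+1}=C_1\varepsilon^{-\alpha_1}$. For small
$\varepsilon$ we have $t\geq1$, and $Z_\varepsilon$ has more points than $L$
has values. Hence $L(x_1)=L(x_2)$ for two distinct $x_1,x_2\in Z_\varepsilon$.
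The numbers $g_{k,l}=b_{k,l}(x_1)-b_{k,l}(x_2)$ satisfy both
$|g_{k,l}|\leq2\rme^{-t}$ and $|g_{k,l}|\leq2r_{k,l}$. By the Cauchy--Schwarz
inequality and \eqref{interp},
$$\|F(x_1)-F(x_2)\|^2\leq\sum_{k,l}g_{k,l}^2\leq4S\rme^{-t}.$$
For small $\varepsilon$ this is at most $\rme^{-t/2}$, which is \eqref{concl}
with $c=\frac14(C_1/(2K))^{1/(2p+1)}$. The smallness required of $\varepsilon$
depends only on $\varepsilon_0$, $C_1$, $\alpha_1$, $K$, $S$ and $p$.
\end{proof}

\begin{oss}
The proof bounds $\sum g_{k,l}^2$ and uses nothing about $b_{k,l}(x)$ except
$|b_{k,l}(x)|\leq r_{k,l}$. If each $x$ comes with $J$ real matrices obeying
this bound, we round all of them and replace $K$ by $JK$. This covers the
counting step for inverse scattering, which is treated separately in
\cite[Subsection~5.4]{DR}. There the matrices are the real and imaginary parts
of the Fourier coefficients of the far-field pattern at finitely many wave
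numbers, and the sum of squares is the squared $L^2$ distance.
\end{oss}

The optimality of the exponent comes from the usual packing of a box by a grid.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Take $H=\ell^2$ with its standard basis, $\gamma_k=k^{1/p}$ and $F_0=0$. For
$n\geq1$, let $M_n$ be the set of matrices $(a_{k,l})$ such that
$a_{1,1}=\rme^{-n}$, $a_{k,l}=0$ when $\max\{k,l\}>n^p$, and all the remaining
entries lie in $\rme^{-2n}\mathbb{Z}\cap[0,\rme^{-n}]$. These sets are pairwise
disjoint. Let $X=\{0\}\cup\bigcup_nM_n$, $x_0=0$ and $F(x)=x$. Then ii) holds
with $C_2=\alpha_2=1$.

Put $w_n=n^{-(2p+1)/\alpha_1}$, let $w(x)=w_n$ for $x\in M_n$ and $w(0)=0$, and
define the metric $d(x,y)=w(x)+w(y)$ for $x\neq y$. Given a small
$\varepsilon$, let $n$ be the least integer with $w_n\leq\varepsilon$. Then $n$
is large, so $2w_n\geq w_{n-1}>\varepsilon$, and $M_n$ is an
$\varepsilon$-discrete subset of $X_\varepsilon$. Moreover
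$$\log\#M_n\geq n(\lfloor n^p\rfloor^2-1)\geq n^{2p+1}/2
\geq\varepsilon^{-\alpha_1}/2,$$
which gives i).

Finally, let $d(x,y)\geq\varepsilon$ and, say, $w(x)\geq w(y)$. Then $x\in M_n$
for some $n$ with $w_n\geq\varepsilon/2$, that is
$n\leq(2/\varepsilon)^{\alpha_1/(2p+1)}$. If $y\in M_n$, some entry of $x-y$
has modulus at least $\rme^{-2n}$. Otherwise the $(1,1)$ entry of $x-y$ is at
least $\rme^{-n}-\rme^{-n-1}\geq\rme^{-2n}$. In both cases
$\|F(x)-F(y)\|\geq\rme^{-2n}$.
\end{proof}

\section{Comparison with concentric cavities}\label{compsec}

Let $\{f_k\}_{k\geq1}$ be an orthonormal basis of $L^2(S^{N-1})$ made of real
spherical harmonics, and let $j_k$ be the degree of $f_k$. The number of
indices $k$ with $j_k\leq n$ is $O(n^{N-1})$. We use the standard norm on
$H^{1/2}(\partial\Omega)$ for which the functions $v_k=f_k/\sqrt{1+j_k}$ form
an orthonormal basis. From now on $C$ denotes constants depending only on $N$.

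Put $\rho=4/5$. Let $\Lambda^-$ and $\Lambda^+$ be the Dirichlet-to-Neumann
maps of $B_\rho$, regarded as an insulating and as a conducting cavity
respectively. The next lemma combines two well-known facts: monotonicity with
respect to extreme inclusions, see for instance \cite{CDGH}, and the explicit
spectrum for a concentric ball, see for instance \cite{GH}.

\begin{lem}\label{comp}
For every $D\in\mathcal{D}$, every $a\in[0,\infty]$ and all $k$, $l$,
$$|\langle(\Lambda(D)-\Lambda^-)v_k,v_l\rangle|\leq C\rho^{j_k+j_l},
\qquad\|\mathcal{N}(D)\|\leq C.$$
\end{lem}

\begin{proof}
Since $D\subset B_\rho$, every admissible $u$ satisfies
$E_D(u)\geq\int_{\Omega\setminus B_\rho}|\nabla u|^2$. Functions in
$H^1(\Omega)$ that are constant on $B_\rho$ are admissible and give equality.
So \eqref{dirichlet} yields $\Lambda^-\leq\Lambda(D)\leq\Lambda^+$ as quadratic
forms.

Both $\Lambda^-$ and $\Lambda^+$ vanish on constants. Let $f$ be a spherical
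harmonic of degree $j\geq1$, and put $\mu=j+N-2$ and $q=\rho^{j+\mu}$. In the
annulus $\rho<r<1$, the minimizers with trace $f$ are multiples of
$(\mu r^j+jqr^{-\mu})f(\omega)$ and of $(r^j-qr^{-\mu})f(\omega)$ respectively.
Hence $\Lambda^\pm f=\lambda_j^\pm f$, with
$$\lambda_j^-=\frac{j\mu(1-q)}{\mu+jq}=j-\frac{j(j+\mu)q}{\mu+jq},\qquad
\lambda_j^+=j+\frac{(j+\mu)q}{1-q}.$$
Since $j\leq\mu\leq(N-1)j$ and $q\leq\rho^{2j}$, we obtain
$$\lambda_j^+-\lambda_j^-\leq Cj\rho^{2j},\qquad
\lambda_j^-\geq(1-\rho^2)j/2.$$

The form $Q=\Lambda(D)-\Lambda^-$ is therefore nonnegative, and
$\langle Qv_k,v_k\rangle\leq C\rho^{2j_k}$. The Cauchy--Schwarz inequality for
$Q$ gives the first estimate. The lower bound on $\lambda_j^-$ shows that
$\Lambda(D)$ is uniformly coercive on functions with zero mean, which gives the
second.
\end{proof}

In particular, hypothesis ii) of Theorem~\ref{main} holds for $F=\Lambda$, with
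$F_0=\Lambda^-$, $\gamma_k=j_k$ and $p=N-1$. The symmetry of the ball, however,
lets us write down a suitable pair of defects directly.

\section{Proof for inclusions and cavities}\label{examsec}

\begin{proof}[Proof of Proposition~\ref{incl} -- First step: the defects]
Fix a smooth function $\phi:\mathbb{R}\to[0,1]$ with $\phi=0$ on $(-\infty,0]$
and $\phi(1)=1$. For an integer $n\geq1$ put
$$P(x)=\mathrm{Re}\,(x_1+\rmi x_2)^n,\qquad h_1=\varepsilon\phi(P),\qquad
h_2=\varepsilon\phi(-P).$$
On the closed unit ball the derivatives of $P$ of order $i$ are bounded by
$n^i$. So $h_1$ and $h_2$ have $C^m(S^{N-1})$ norm at most
$C_0\varepsilon n^m$, where $C_0$ depends only on $N$ and $m$. We choose
$$n=\lfloor(\kappa/\varepsilon)^{1/m}\rfloor,\qquad
\kappa=\min\{1/2,\beta/C_0\}.$$
For small $\varepsilon$, the sets $D_1=D_{h_1}$ and $D_2=D_{h_2}$ belong to
$\mathcal{D}$ and lie within distance $\varepsilon$ of $B_{1/2}$. We also have
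$\varepsilon\leq1/(2n)$.

The point $z=(1/2+\varepsilon)e_1$ belongs to $D_1$. Let $y=s\omega\in D_2$. If
$s\leq1/2$, then $|y-z|\geq\varepsilon$. If $s>1/2$, then $P(\omega)<0$. Since
$|\nabla P|\leq n$ on the unit ball, $1<P(e_1)-P(\omega)\leq n|\omega-e_1|$.
Both $|y|$ and $|z|$ exceed $1/2$, so
$$|y-z|\geq|\omega-e_1|/2\geq1/(2n)\geq\varepsilon.$$
Therefore $d(D_1,D_2)\geq\varepsilon$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Second step: the measurements]
Let $R_\theta$ be the rotation by the angle $\theta$ in the $(x_1,x_2)$ plane.
Then $R_{2\pi/n}D_1=D_1$ and $R_{\pi/n}D_1=D_2$. A change of variables in
\eqref{dirichlet} gives
$$\Phi(\theta):=\langle\Lambda(R_\theta D_1)v_k,v_l\rangle
=\langle\Lambda(D_1)(v_k\circ R_\theta),v_l\circ R_\theta\rangle.$$
The first expression shows that $\Phi$ has period $2\pi/n$. Since $v_k$ is the
restriction of a polynomial of degree $j_k$, the second shows that $\Phi$ is a
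trigonometric polynomial of degree at most $j_k+j_l$. Hence $\Phi$ is constant
when $j_k+j_l<n$.

For such $k$ and $l$, the operator $G=\Lambda(D_1)-\Lambda(D_2)$ satisfies
$\langle Gv_k,v_l\rangle=\Phi(0)-\Phi(\pi/n)=0$. Applying Lemma~\ref{comp} to
the remaining entries, we find
$$\|G\|^2\leq C\sum_{j_k+j_l\geq n}\rho^{2(j_k+j_l)}
\leq C\rho^n\Big(\sum_k\rho^{j_k}\Big)^2\leq C\rho^n.$$
As in \cite{DR}, we pass to the inverse maps by the identity
$$\mathcal{N}(D_1)-\mathcal{N}(D_2)=-\mathcal{N}(D_1)\,G\,\mathcal{N}(D_2).$$
By Lemma~\ref{comp}, this difference also has norm at most $C\rho^{n/2}$. Since
$n\geq(\kappa/\varepsilon)^{1/m}-1$, the result follows for small
$\varepsilon$.
\end{proof}

\end{document}
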